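\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of growth estimates for harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guoyi Xu's sharp gradient estimate for a positive harmonic function $u$ in a geodesic ball of a surface with non-negative curvature. It consists of looking at a minimum point of $\rho^2+2u/|\nabla u|$, where $\rho$ is the distance to the center, and it needs no cut-off function, no barrier and no separate treatment of the cut locus. We also give elementary proofs of his two theorems on frequency under non-negative Ricci curvature and maximal volume growth: quantitative strong unique continuation produces a non-constant harmonic function of polynomial growth, and linear growth harmonic functions have uniformly bounded frequency.
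\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how fast a harmonic function can grow, measured first by its gradient and then by its frequency. All manifolds are complete and connected with $Rc\geq 0$, and $\rho=d(p,\cdot)$. Cheng and Yau \cite{CY} showed that a positive harmonic function on $B_1(p)\subseteq M^n$ satisfies $|\nabla u|/u\leq C(n)/(1-\rho)$. On surfaces, Xu \cite[Theorem 1.2]{Xu19} found the optimal form of this inequality. Our main purpose is to simplify its proof.

\begin{theorem}\label{thm gradient}
Let $M^2$ have Gauss curvature $K\geq 0$, and let $u$ be positive and harmonic on $B_1(p)\subseteq M^2$. Then $|\nabla u|/u\leq 2/(1-\rho^2)$ on $B_1(p)$. In particular,
\[
\sup_{B_s(p)}\frac{|\nabla u|}{u}\leq \frac{1}{1-s}+\frac{1}{1+s},\qquad \forall s\in[0,1).
\]
\end{theorem}

The original proof is a Cheng--Yau argument with a carefully tuned cut-off function. The simplest proof we know of is due to Hu, Xu and Yu \cite[Theorem 3.1]{HXY}, who also settle the equality case; Hu and Yu \cite{HY} extend it to other curvature bounds. That proof takes a differential inequality for $\ln|\nabla\ln u|^2$ from the refined Bochner computation of \cite{Xu19}. It then builds supersolutions which blow up on the spheres $\partial B_{1-\epsilon}(p)$, compares by the maximum principle, handles cut points by Calabi's trick, and lets $\epsilon\to0$. This is the scheme of Ahlfors' Schwarz lemma \cite{Ahl}; see \cite{Oss} for a version on geodesic discs.

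We write the estimate additively instead:
\begin{equation}\label{additive}
\rho^2+2w\geq 1,\qquad \text{where } w=\frac{u}{|\nabla u|}.
\end{equation}
Since $w>0$, this can only fail away from the boundary, so there is nothing to cut off or to exhaust. At a minimum point the function $\rho^2$ is never differentiated or composed with anything, and the contradiction takes one line. The ingredients are classical. The equation for $w$ is equivalent to the one behind \cite{HXY}, and in the plane it is the equation of the hyperbolic radius \cite{BF}. Adding a squared distance to create an extremum is a familiar device, going back at least to Omori \cite{Om}. What we have not seen elsewhere is that this device, applied to $w$, gives the sharp bound at once.

Next let $n\geq 3$, and suppose that $M^n$ has \textbf{maximal volume growth}, that is, $\mathrm V_M=\lim_{r\to\infty}\mathrm{Vol}(B_r(p))/(\omega_nr^n)>0$. Colding and Minicozzi \cite{CM} defined a frequency $\mathscr F_{u,x}(r)$ of a harmonic function $u$ with center $x$, which we recall in Section \ref{sec freq}. Their conjecture on it is stated in \cite[Conjecture 1.3]{Xu19} in two parts.

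\begin{conj}\label{conj}
\begin{enumerate}
\item[(a)] Every non-constant harmonic function of polynomial growth on $M^n$ has bounded frequency.
\item[(b)] (Quantitative strong unique continuation.) For each $d>0$ there is $N=N(n,d,\mathrm V_M)$ such that, for a harmonic function $u$ on a ball $B_{2r}(x)\subseteq M^n$, the bound $\mathscr F_{u,x}\leq d$ on $[r,2r]$ implies $\mathscr F_{u,x}\leq N$ on $[0,r]$.
\end{enumerate}
\end{conj}

When the tangent cone at infinity is unique, the existence of polynomial growth harmonic functions and their frequency are studied in \cite{Ding} and \cite{Xu16}. Without that assumption, Xu \cite[Theorems 1.4 and 1.5]{Xu19} proved the next two results.

\begin{theorem}\label{thm existence}
If part (b) of Conjecture \ref{conj} holds on $M^n$, then $M^n$ carries a non-constant harmonic function of polynomial growth.
\end{theorem}

\begin{theorem}\label{thm linear}
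There is $C(M^n,p)$ such that $\sup_{r\geq0}\mathscr F_{u,p}(r)\leq C(M^n,p)$ for every non-zero harmonic function $u$ of linear growth on $M^n$.
\end{theorem}

The proofs in \cite{Xu19} rely on a Rellich--Necas identity, Cheeger--Colding theory, convergence of harmonic functions to a tangent cone, sharp asymptotics of the Green function, and Li's mean value theorem at infinity. We use none of these. We bound the frequency by a doubling ratio of $\sup|\nabla u|$ and work with that ratio. The link between frequency and doubling is well known \cite{GL,CM}, and our use of the mean value inequality is close to \cite[Lemma 4.4]{Xu19}. For Theorem \ref{thm existence} we apply the standard chain-of-balls argument to a Green function with a distant pole.

The paper has two independent parts. Part I contains the whole proof of Theorem \ref{thm gradient}. In Part II, Section \ref{sec freq} compares frequency with gradient and proves Theorem \ref{thm existence}, and Section \ref{sec linear} proves Theorem \ref{thm linear}. We do not revisit the results of \cite{Xu19} on Poisson kernels or on Perelman's example.

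\section*{Part I. Positive harmonic functions on a surface}

In this part $M^2$ has $K\geq0$ and $u$ is positive and harmonic on $B_1(p)$. The function $w=u/|\nabla u|$ is continuous from $B_1(p)$ to $(0,\infty]$, and smooth where it is finite.

\section{The sharp gradient estimate}

\begin{lemma}\label{lem w}
Where $w$ is finite, $w\Delta w=|\nabla w|^2-1-Kw^2$.
\end{lemma}

\begin{proof}
Near a point with $\nabla u\neq0$, the function $u$ and a harmonic conjugate $v$ are isothermal coordinates, with $g=|\nabla u|^{-2}(du^2+dv^2)$. The formula for the curvature in such coordinates reads $K=\Delta\ln|\nabla u|$. Also $\Delta\ln u=-w^{-2}$. Hence $\Delta\ln w=-w^{-2}-K$, and we multiply by $w^2$.
\end{proof}

The next lemma is the usual second variation argument. It does not matter whether $x$ is a cut point of $p$.

\begin{lemma}\label{lem min}
If $f$ is smooth near $x$ and $\rho^2+2f$ has a local minimum at $x$, then $|\nabla f|(x)=\rho(x)$ and $\Delta f(x)\geq-2$.
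\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to M$ be a minimal geodesic from $p$ to $x$, and let $e(t)$ be a parallel unit field along it. The curve $t\mapsto\exp_{\gamma(t)}(\tau te(t))$ joins $p$ to $x_\tau=\exp_x(\tau e(1))$. Its energy $E(\tau)$ is therefore at least $\rho^2(x_\tau)$, with equality at $\tau=0$. So $E(\tau)+2f(x_\tau)$ has a local minimum at $\tau=0$. By the variation formulas,
\[
E'(0)=2\langle\gamma'(1),e(1)\rangle,\qquad E''(0)=2\int_0^1\big(1-t^2K\,|e\wedge\gamma'|^2\big)\,dt\leq2 .
\]
As $e$ is arbitrary, we get $\nabla f=-\gamma'(1)$ and $\nabla^2f\geq-g$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gradient}]
Suppose that $\rho^2+2w$ takes a value $a<1$. It exceeds $a$ outside the compact ball $\{\rho^2\leq a\}$, so it attains its minimum at some point $x$, where $w$ is finite. At $x$, Lemmas \ref{lem w} and \ref{lem min} give
\[
-2w\ \leq\ w\Delta w\ \leq\ |\nabla w|^2-1\ =\ \rho^2-1 .
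\]
Thus the minimum is at least $1$, a contradiction. This proves \eqref{additive}, which is the theorem.
\end{proof}

\begin{remark}
For the Poisson kernel $u=(1-|z|^2)/|1-z|^2$ of the flat unit disc, $\rho^2+2w\equiv1$. So the estimate is sharp for every $s$.
\end{remark}

\section*{Part II. Frequency on manifolds with maximal volume growth}

From now on $n\geq3$ and $\mathrm V_M>0$. The letters $c$ and $C$ denote positive constants depending only on $n$ and $\mathrm V_M$. Let $G$ be the minimal positive Green function, and put $b_x=[n(n-2)\omega_nG(x,\cdot)]^{1/(2-n)}$. We use the following classical facts.

\begin{enumerate}
\item[(i)] (Bishop--Gromov.) $\mathrm V_M\omega_nr^n\leq\mathrm{Vol}(B_r(x))\leq\omega_nr^n$ for all $x$ and $r$.
\item[(ii)] (Laplacian comparison and \cite[Theorem 5.2]{LY}.) There is $\Lambda=\Lambda(n,\mathrm V_M)>1$ with $b_x\leq d(x,\cdot)<\Lambda b_x$ on $M\setminus\{x\}$, for all $x$. In particular $B_r(x)\subseteq\{b_x\leq r\}\subseteq B_{\Lambda r}(x)$.
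\item[(iii)] (\cite{LS}.) If $f\geq0$ is subharmonic on $B_r(x)$, then $\sup_{B_{r/2}(x)}f$ is at most $C(n)$ times the average of $f$ over $B_r(x)$. By Bochner's formula this applies to $f=|\nabla u|^2$ for harmonic $u$.
\item[(iv)] (\cite{CY}.) If $u$ is positive and harmonic on $B_r(x)$, then $|\nabla u|(x)\leq C(n)u(x)/r$.
\item[(v)] (\cite{Aro}.) A harmonic function on a connected open set which vanishes to infinite order at a point is zero.
\item[(vi)] (\cite{LT}.) The harmonic functions of linear growth on $M^n$ form a finite dimensional space.
\end{enumerate}

\section{Frequency, doubling and existence}\label{sec freq}

Fix a center $x$ and write $b=b_x$. For $u$ harmonic near $\{b\leq r\}$, set
\[
I(r)=r^{1-n}\int_{b=r}u^2|\nabla b|,\qquad D(r)=r^{2-n}\int_{b\leq r}|\nabla u|^2,\qquad \mathscr F_{u,x}(r)=\frac{D(r)}{I(r)} .
\]
As usual, $I$ is extended by continuity to critical values of $b$, and $\mathscr F_{u,x}(0)$ is understood as a limit. We invoke part (b) of Conjecture \ref{conj} only for functions harmonic on $B_{2\Lambda r}(x)$, so that all the frequencies in it are defined.

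Apply Green's formula on $\{b<r\}$ to $u^2$ and $b^{2-n}-r^{2-n}=(n-2)\int_b^rs^{1-n}\,ds$. The Laplacians of these functions are $2|\nabla u|^2$ and $-n(n-2)\omega_n\delta_x$, and we obtain the identity of \cite{CM}:
\begin{equation}\label{I and D}
I(r)=n\omega_nu(x)^2+2\int_0^r\frac{D(s)}{s}\,ds .
\end{equation}

Put $m_x(r)=\sup_{B_r(x)}|\nabla u|$. If $u$ is not constant, then $m_x(r)>0$ for all $r>0$, by (v).

\begin{lemma}\label{lem compare}
If $u$ is non-constant and harmonic on $B_{\Lambda r}(x)$, then
\begin{gather}
c\,r^2m_x(r/4)^2\leq I(r)-n\omega_nu(x)^2\leq C\,r^2m_x(\Lambda r)^2,\label{I bound}\\
\mathscr F_{u,x}(r)\leq C\Big(\frac{m_x(\Lambda r)}{m_x(r/4)}\Big)^2.\label{F bound}
\end{gather}
\end{lemma}

\begin{proof}
For $s\leq r$, facts (i) and (ii) give $D(s)\leq Cs^2m_x(\Lambda r)^2$. For $s\in[r/2,r]$, facts (i)--(iii) give
\[
D(s)\geq r^{2-n}\int_{B_{r/2}(x)}|\nabla u|^2\geq c\,r^2m_x(r/4)^2 .
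\]
Inserting these in \eqref{I and D} proves \eqref{I bound}. For \eqref{F bound}, divide the upper bound for $D(r)$ by the lower bound for $I(r)$.
\end{proof}

\begin{lemma}\label{lem doubling}
Assume part (b) of Conjecture \ref{conj}. For each $A>0$ there is $N=N(n,\mathrm V_M,A)$ with the following property. If $u$ is harmonic on $B_{2\Lambda r}(x)$ and
\begin{equation}\label{doubling}
0<m_x(2\Lambda r)\leq A\,m_x(r/4),
\end{equation}
then $m_x(t/4)\leq N(t/s)^Nm_x(\Lambda s)$ whenever $0<s\leq t\leq r$.
\end{lemma}

\begin{proof}
Subtract a constant so that $u(x)=0$. By \eqref{F bound} and \eqref{doubling}, $\mathscr F_{u,x}\leq CA^2$ on $[r,2r]$. Hence $\mathscr F_{u,x}\leq N'$ on $(0,r]$, with $N'=N'(n,\mathrm V_M,A)$. By \eqref{I and D} we have $(\ln I)'(\tau)=2\mathscr F_{u,x}(\tau)/\tau$ almost everywhere, so $I(t)\leq(t/s)^{2N'}I(s)$. Now apply \eqref{I bound} to both sides.
\end{proof}

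\begin{proof}[Proof of Theorem \ref{thm existence}]
\textbf{Step (1)}. Take $R$ large and a point $q$ with $d(p,q)=R$. The function $u=R^{n-1}b_q^{2-n}$ is positive and harmonic on $M\setminus\{q\}$. Put $\delta=R/(2\Lambda)$ and $r=\delta/(4\Lambda)$. Follow a minimal geodesic from $p$ to $q$, stop at the point $y$ with $d(q,y)=\delta$, and call this segment $\sigma$. By (ii),
\[
u(y)-u(p)\geq R^{n-1}\big(\delta^{2-n}-(2\delta)^{2-n}\big)=(2^{n-2}-1)\Lambda^{n-2}R\geq R .
\]
Since $\sigma$ is shorter than $R$, there is $x_0\in\sigma$ with $|\nabla u|(x_0)\geq1$. On the other hand, (ii) and (iv) give $|\nabla u|\leq C_0=C_0(n,\mathrm V_M)$ outside $B_{\delta/2}(q)$. As $2\Lambda r=\delta/2$, we conclude that
\[
m_{x_0}(r/4)\geq1,\qquad\qquad m_x(2\Lambda r)\leq C_0\quad\forall x\in\sigma .
\]

\textbf{Step (2)}. We carry the lower bound along $\sigma$ to $p$. Let $k=\lceil64\Lambda^2\rceil\geq 8R/r$, and choose points $x_1,\dots,x_k=p$ on $\sigma$ with $d(x_j,x_{j+1})\leq r/8$ for $0\leq j<k$. Suppose that $m_{x_j}(r/4)\geq a_j>0$. Lemma \ref{lem doubling}, with $A=C_0/a_j$, $t=r$ and $s=r/(8\Lambda)$, gives
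\[
a_j\leq N(8\Lambda)^Nm_{x_j}(r/8)\leq N(8\Lambda)^Nm_{x_{j+1}}(r/4).
\]
So $m_{x_{j+1}}(r/4)\geq a_{j+1}$ for some $a_{j+1}>0$ depending only on $a_j$, $n$ and $\mathrm V_M$. Starting from $a_0=1$, we find that \eqref{doubling} holds at $p$ with $A=C_0/a_k$, which is independent of $R$.

\textbf{Step (3)}. Let $v_r=(u-u(p))/m_p(\Lambda)$. By Lemma \ref{lem doubling} at $p$, with $s=1$,
\[
v_r(p)=0,\qquad\sup_{B_\Lambda(p)}|\nabla v_r|=1,\qquad\sup_{B_{t/4}(p)}|\nabla v_r|\leq Nt^N\quad\forall t\in[1,r],
\]
where $N$ does not depend on $r$. Let $r\to\infty$. By interior elliptic estimates, a subsequence of $v_r$ converges smoothly on compact sets to a harmonic function on $M$. The limit is non-constant by the second relation, and has polynomial growth by the third.
\end{proof}

\begin{remark}
Step (2) uses part (b) at several centers, as its statement allows. If it is granted only at $p$, Steps (1) and (2) can be replaced by the approximation with which the proof in \cite{Xu19} begins, taken from \cite[Lemma 4.1]{Xu16}. This provides $R_i\to\infty$ and harmonic functions $u_i$ on $B_{R_i}(p)$ which, after the metric is rescaled by $R_i^{-2}$, converge uniformly to a non-constant homogeneous harmonic function on the unit ball of a tangent cone. Put $r_i=R_i/(4\Lambda)$. The $u_i$ are uniformly bounded, so $R_i\,m_p(2\Lambda r_i)$ is bounded by (iv). Their oscillation on $B_{r_i/4}(p)$ stays away from zero, and hence so does $R_i\,m_p(r_i/4)$. Thus \eqref{doubling} holds at $p$ with a fixed $A$, and Step (3) applies unchanged.
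\end{remark}

\section{Harmonic functions of linear growth}\label{sec linear}

\begin{proof}[Proof of Theorem \ref{thm linear}]
Non-zero constants have frequency zero. Let $H$ be the space of differentials $du$ of linear growth harmonic functions, which is finite dimensional by (vi). By \eqref{F bound}, it is enough to show that
\begin{equation}\label{goal}
m_p(\Lambda r)\leq C'm_p(r/4),\qquad\forall r>0,\ du\in H .
\end{equation}
Here and below $C'$ and $r_0$ depend only on $M$ and $p$.

\textbf{Step (1)}. We first treat small $r$. In normal coordinates $z$ at $p$, let $P_j$ be the homogeneous part of degree $j$ in the Taylor series of the coefficients of $du$. The subspaces $\{P_0=\dots=P_k=0\}$ of $H$ decrease with $k$, and their intersection is zero by (v). So we can fix $k$ for which this subspace is zero, and then $\sum_{j\leq k}|P_j|$ is a norm on $H$. Set $S(r)=\sum_{j\leq k}|P_j|r^j$.

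All norms on polynomials of degree at most $k$ are equivalent. By scaling, $\sup_{|z|<r}|\sum_{j\leq k}P_j(z)|$ is therefore comparable to $S(r)$, uniformly in $r$. The Taylor remainder depends linearly on $du\in H$, so for small $r$ it is bounded on $\{|z|<r\}$ by
\[
C'r^{k+1}\sum_{j\leq k}|P_j|\leq C'rS(r).
\]
Hence there is $r_0>0$ such that $S(r)/C'\leq m_p(r)\leq C'S(r)$ for $r\leq\Lambda r_0$. Since $S(\Lambda r)\leq(4\Lambda)^kS(r/4)$, this gives \eqref{goal} for $r\leq r_0$.

\textbf{Step (2)}. A linear growth harmonic function has bounded gradient: add a constant to make it positive on $B_R(x)$, apply (iv), and let $R\to\infty$. So $\sup_M|\nabla u|$ is a norm on $H$. By (v), $m_p(r_0/4)$ is another. The two are equivalent, and for $r\geq r_0$ we get
\[
m_p(\Lambda r)\leq\sup_M|\nabla u|\leq C'm_p(r_0/4)\leq C'm_p(r/4).\qedhere
\]
\end{proof}

\end{document}
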